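\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Bs}{\mathcal{B}_{\s}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\PP}{\mathscr{B}_{\s}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\int\!\!\int}

\title{A first-order proof of the Littlewood--Paley description\\
of modelled distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

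\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Martin and Perkowski
\cite{MP} that characterizes modelled distributions by paraproducts. The remainders
of a modelled distribution are almost additive, and this lets the fundamental theorem
of calculus replace all Taylor expansions. The same argument shows that only
first-order structure conditions are needed and reduces the set of excluded exponents
to the smallest one that works for all models.
\end{abstract}

\section{Introduction}

This article concerns the link between two theories of singular stochastic partial
differential equations: Hairer's \emph{regularity structures} \cite{Hairer} and the
\emph{paracontrolled distributions} of Gubinelli, Imkeller and Perkowski \cite{GIP}.
The first describes a solution by local expansions. Their coefficients form a
\emph{modelled distribution} $F\in\DD^\gamma(\RR^d;\tT)$, a function with values in a
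graded space $\tT=\bigoplus_{\alpha\in A}\tT_\alpha$ whose remainders
\[
R^\alpha_x(y):=F^\alpha_y-\Gamma^\alpha_{yx}F_x
\]
are of size $\|y-x\|_\s^{\gamma-\alpha}$, where $\s=(\s_1,\ldots,\s_d)$ is a scaling of
$\RR^d$. The second asks for a gain of Besov regularity once a paraproduct has been
removed.

A correspondence between the two notions was conjectured in \cite[Section~6]{GIP} and
established by Martin and Perkowski. They introduced paraproducts $P(F,\Gamma^\alpha)$
and the space $\PP^\gamma(\RR^d;\tT)$ of those $F$ for which each
\[
F^{\sharp,\alpha}:=F^\alpha-P(F,\Gamma^\alpha)
\]
has Besov regularity $\gamma-\alpha$ and which satisfy a \emph{structure condition}:
in a mollified sense, the derivatives of $R^\alpha_x$ of order less than
$\gamma-\alpha$ vanish at $x$. Their main result \cite[Theorem~4.1]{MP} is that
$\DD^\gamma=\PP^\gamma$ for $\gamma\notin A+\NN$. Since the $\s_i$ are integers, it is
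contained in the following statement, which we prove as Theorem~\ref{thm:main}.

\begin{theorem*}
If $\gamma\notin A+\{\s_1,\ldots,\s_d\}$, then
\[
\DD^\gamma(\RR^d;\tT)=\PP^\gamma(\RR^d;\tT)\,,
\]
and the norms are equivalent with constants polynomial in $\|\Gamma\|_\gamma$. It is
enough to impose the structure condition on first derivatives.
\end{theorem*}

The difficult inclusion is $\PP^\gamma\subseteq\DD^\gamma$. In \cite{MP} it is proved
by expanding $F^{\sharp,\alpha}$ to order $\gamma-\alpha$, writing what is left of
$R^\alpha_x(y)$ as a limit of sums of Taylor remainders of Littlewood--Paley kernels,
and estimating these sums. This requires an anisotropic Taylor formula and the
H\"older characterization of anisotropic Besov spaces of arbitrary order
\cite[Lemmas~2.11 and~2.13]{MP}.

We need neither of these tools, nor the representation of $R^\alpha_x(y)$. If the
components above $\alpha$ obey the bounds of a modelled distribution, then $R^\alpha$
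is \emph{almost additive}:
\[
R^\alpha_x(v)=R^\alpha_x(u)+R^\alpha_u(v)
+O\big((\|u-x\|_\s+\|v-u\|_\s)^{\gamma-\alpha}\big)\,.
\]
We use this twice. First, it shows that $R^\alpha_x$ and $F^{\sharp,\alpha}$ have the
same Littlewood--Paley blocks at the point $x$, up to an admissible error. This one
comparison serves for both inclusions. Second, it says that moving the base point
changes the remainder by little more than a constant. A bound on the gradient of the
mollified remainder at its own base point is therefore a bound along the whole segment
from $x$ to $y$, and we can integrate it. One derivative suffices, however large
$\gamma-\alpha$ is.

Several ingredients are taken from earlier work. The induction over decreasing
homogeneities and the freezing of the base point in the paraproduct come from
\cite{MP}, which builds on \cite{GIP}. Almost additivity is the hypothesis of the
sewing lemma \cite{Gubinelli,FdLP}. Broux and Zambotti \cite{BZ} showed that on an
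interval this lemma has a version without loss for every positive exponent except $1$,
and our excluded exponents are the counterpart of this fact. Three-point conditions of
a similar kind are used to change base points in the Schauder theory of
\cite{OSSW,SauerSmith}. Summing over scales at a fixed point is a familiar device in
the study of pointwise regularity \cite{Jaffard} and of germs \cite{CZ,BCZ}. What we
add is the reduction of the theorem to the first-order criterion of
Lemma~\ref{lem:additive}. No result from any of these papers is assumed below.

A different form of the correspondence, with paraproducts between scalar functions and
for concrete regularity structures satisfying additional algebraic assumptions, is due
to Bailleul and Hoshino \cite{BH1,BH2}; see \cite{BailleulMoench,BrunedMoench} for
later developments. Here we keep the generality of \cite{MP}: the regularity structure
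and the scaling are arbitrary, and the $\tT_\alpha$ are Banach spaces.

\subsubsection*{Structure of this article}

Section~\ref{sec:background} fixes the setting and verifies two elementary properties
of the Littlewood--Paley kernels. Section~\ref{sec:para} defines $\PP^\gamma$ and
compares $R^\alpha_x$ with $F^{\sharp,\alpha}$. Section~\ref{sec:main} contains the
first-order criterion and the proof of the theorem.

\subsection*{Notation}

We write $\NN=\{0,1,\ldots\}$ and denote by $e_1,\ldots,e_d$ the unit multi-indices.
Throughout, $\s\in\{1,2,\ldots\}^d$ is fixed, and for $x\in\RR^d$, $k\in\NN^d$, $a>0$
\[
\|x\|_\s=\sum_{i=1}^d|x_i|^{1/\s_i},\qquad |k|_\s=\sum_{i=1}^d k_i\s_i,\qquad
|\s|=\sum_{i=1}^d\s_i,\qquad a^\s=\mathrm{diag}(a^{\s_1},\ldots,a^{\s_d})\,.
\]
Note that $\|\cdot\|_\s$ satisfies the triangle inequality. As in \cite{MP} we often
write $f_x$ for $f(x)$. The exception is the remainder $R_x$, which is a function
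indexed by its base point $x$. Operators applied to $R_x$ act on its argument, with
the base point held fixed.

Integrals are Bochner integrals over $\RR^d$, and $X$ denotes a Banach space. The
constant implied by $\lesssim$ may depend on $\s$, $A$, $\gamma$, the partition of
unity, and the exponents and multi-indices in the statement at hand. It never depends
on the functions, the model, the points or the dyadic scales.

\section{Background}
\label{sec:background}

The definitions in this section and the next are those of \cite{MP}.

\subsection{Anisotropic Littlewood--Paley theory}

Let $\B=[-1,1]^d$. Fix a symmetric $\varphi_{-1}\in C_c^\infty(\RR^d;[0,1])$ that is
supported in $2^\s\B$ and equals $1$ on a neighbourhood of $\B$, hence on $(1+\eps)\B$
for some $\eps\in(0,1)$. For $j\geq0$ put
$\varphi_j=\varphi_{-1}(2^{-(j+1)\s}\cdot)-\varphi_{-1}(2^{-j\s}\cdot)$. With
$\FF^{-1}\varphi(x)=\int\dd\xi\,e^{2\pi\imath x\cdot\xi}\varphi(\xi)$, set for
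$j\geq-1$
\[
\Psi^j=\FF^{-1}\varphi_j,\qquad \Psi^{<j}=\sum_{-1\leq n<j}\Psi^n,\qquad
\varDelta_jf=\Psi^j\ast f,\qquad S_jf=\Psi^{<j}\ast f\,.
\]
The \emph{Besov space} $\Bs^\theta(\RR^d;X)$ consists of the $X$-valued tempered
distributions $f$ with
\[
\|f\|_{\Bs^\theta}:=\sup_{j\geq-1}2^{j\theta}\|\varDelta_jf\|_{L^\infty(\RR^d;X)}
<\infty\,.
\]
We will only apply $\varDelta_j$ and $S_j$ to continuous functions of polynomial
growth, so all convolutions are absolutely convergent integrals and are smooth.

For $j\geq0$ we have $\FF\Psi^{<j}=\varphi_{-1}(2^{-j\s}\cdot)$, and
\begin{equation}\label{eq:supports}
\{\FF\Psi^{<j}\neq0\}\subseteq2^{(j+1)\s}\B,\qquad
\{\varphi_j\neq0\}\subseteq2^{j\s}\big(4^\s\B\setminus(1+\eps)\B\big)\,.
\end{equation}
In particular $\int\Psi^{<j}=1$ and $\int\Psi^j=0$ for $j\geq0$, and
\begin{equation}\label{eq:absorb}
\varDelta_jS_N=S_N\varDelta_j=\varDelta_j\quad(j\geq-1,\ N\geq j+2),\qquad
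\varDelta_jS_1=0\quad(j\geq2)\,.
\end{equation}

\begin{lemma}[Scaling]\label{lem:scaling}
For $a\geq0$, $k\in\NN^d$ and $j\geq-1$,
\begin{equation}\label{eq:moments}
\int\dd h\,\big(|\partial^k\Psi^j_h|+|\partial^k\Psi^{<j}_h|\big)\|h\|_\s^a
\lesssim2^{j(|k|_\s-a)}\,.
\end{equation}
Hence, if $f\colon\RR^d\to X$ is continuous and
$\|f_v\|_X\leq C(2^{-j}+\|v-x\|_\s)^a$ for all $v$, then
\[
\|(\partial^k\varDelta_jf)(x)\|_X+\|(\partial^kS_jf)(x)\|_X\lesssim C\,2^{j(|k|_\s-a)}\,.
\]
\end{lemma}

\begin{proof}
The functions $\Psi^{-1}$ and $\Psi^0$ are Schwartz, and for $j\geq0$ we have
$\Psi^j=2^{j|\s|}\Psi^0(2^{j\s}\cdot)$ and
$\Psi^{<j}=2^{j|\s|}\Psi^{-1}(2^{j\s}\cdot)$. Substitute $h=2^{-j\s}h'$.
\end{proof}

Paraproducts are built from the following operators. For $n\geq1$ and a continuous
$H\colon\RR^d\times\RR^d\to X$ of polynomial growth let
\[
(Q_nH)_w:=\dint\dd u\,\dd v\,\Psi^{<n-1}_{w-u}\,\Psi^n_{w-v}\,H(u,v)\,.
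\]
The first kernel has integral $1$ and the second has integral $0$, so that
\begin{equation}\label{eq:split}
H(u,v)=f_u+g_v\qquad\Longrightarrow\qquad Q_nH=\varDelta_ng\,.
\end{equation}

\begin{lemma}[Spectral support]\label{lem:spectral}
There is an $L\in\NN$, depending only on $\eps$, such that $\varDelta_jQ_nH=0$
whenever $|n-j|>L$.
\end{lemma}

\begin{proof}
By \eqref{eq:supports}, the Fourier transform of
$w\mapsto\Psi^{<n-1}_{w-u}\Psi^n_{w-v}$ vanishes outside
\[
2^{n\s}\B+2^{n\s}\big(4^\s\B\setminus(1+\eps)\B\big)
\subseteq2^{n\s}\big(8^\s\B\setminus\eps\B\big)\,.
\]
On this set $\varphi_j=0$ if $j\geq n+3$ or $2^{j+2-n}\leq\eps$. In these cases
$\varDelta_j$ annihilates the kernel of $Q_n$ for all $u,v$, and we conclude by
Fubini's theorem.
\end{proof}

\subsection{Regularity structures and modelled distributions}

A \emph{regularity structure} $(A,\tT,G)$ has a locally finite index set
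$A\subseteq\RR$ that is bounded below, a direct sum
$\tT=\bigoplus_{\alpha\in A}\tT_\alpha$ of Banach spaces, and a group $G$ of linear
maps of $\tT$ with $\Gamma\tau-\tau\in\bigoplus_{\alpha<\beta}\tT_\alpha$ for
$\Gamma\in G$ and $\tau\in\tT_\beta$. We write $\tau^\alpha$ for the component of
$\tau$ in $\tT_\alpha$, and $\Gamma^\alpha\tau=(\Gamma\tau)^\alpha$.

Fix $\gamma\in\RR$. From now on $\alpha$ and $\beta$ range over the finite set
$A_\gamma=A\cap(-\infty,\gamma)$, and
$\tT_\gamma^-=\bigoplus_{\alpha\in A_\gamma}\tT_\alpha$. Of a \emph{model}
$(\Pi,\Gamma)$ with scaling $\s$ we only use the maps $\Gamma_{yx}\in G$. They satisfy
$\Gamma_{xx}=\mathrm{Id}$, $\Gamma_{zy}\Gamma_{yx}=\Gamma_{zx}$ and
\begin{equation}\label{eq:model}
\|\Gamma^\alpha_{yx}\tau\|_{\tT_\alpha}\leq
\|\Gamma\|_\gamma\,\|\tau\|_{\tT_\beta}\,\|y-x\|_\s^{\beta-\alpha}
\qquad(\alpha<\beta,\ \tau\in\tT_\beta)
\end{equation}
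for all $x,y,z\in\RR^d$, where $\|\Gamma\|_\gamma<\infty$ is the best constant. By
\eqref{eq:model} and $\Gamma_{y'x'}=\Gamma_{y'y}\Gamma_{yx}\Gamma_{xx'}$, the map
$(x,y)\mapsto\Gamma_{yx}$ is continuous in the operator norm on $\tT^-_\gamma$.

For $F\colon\RR^d\to\tT_\gamma^-$ we set $R_x(y):=F_y-\Gamma_{yx}F_x$ and
\[
\|F\|_{C_b}:=\sup_{\alpha,\,x}\|F^\alpha_x\|_{\tT_\alpha},\qquad
[F]_\alpha:=\sup_{x\neq y}
\frac{\|R^\alpha_x(y)\|_{\tT_\alpha}}{\|y-x\|_\s^{\gamma-\alpha}}\,.
\]

\begin{definition}
The space $\DD^\gamma=\DD^\gamma(\RR^d;\tT)$ of \emph{modelled distributions} consists
of all $F\colon\RR^d\to\tT^-_\gamma$ with
$\|F\|_{\DD^\gamma}:=\|F\|_{C_b}+\sup_\alpha[F]_\alpha<\infty$.
\end{definition}

Since $F_y=\Gamma_{yx}F_x+R_x(y)$, modelled distributions belong to the space
$C_b=C_b(\RR^d;\tT^-_\gamma)$ of bounded continuous functions. For any $F\in C_b$ the
functions $\Gamma^\alpha_{yx}F_x$ and $R^\alpha_x(y)$ are continuous in $(x,y)$, and
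\eqref{eq:model} gives
\begin{equation}\label{eq:growth}
\|\Gamma^\alpha_{yx}F_x\|_{\tT_\alpha}+\|R^\alpha_x(y)\|_{\tT_\alpha}
\lesssim(1+\|\Gamma\|_\gamma)\,\|F\|_{C_b}\,(1+\|y-x\|_\s)^{\gamma-\alpha}\,.
\end{equation}

\section{Paraproducts and remainders}
\label{sec:para}

\subsubsection*{Paraproducts and the space $\PP^\gamma(\RR^d;\tT)$}

\begin{definition}
For $F\in C_b$ let $H^\alpha(u,v):=\Gamma^\alpha_{vu}F_u$ and
\[
P(F,\Gamma^\alpha):=\sum_{n\geq1}Q_nH^\alpha,\qquad
F^{\sharp,\alpha}:=F^\alpha-P(F,\Gamma^\alpha)\,.
\]
\end{definition}

The series converges uniformly. Indeed, in
$H^\alpha(u,v)=F^\alpha_u+\sum_{\beta>\alpha}\Gamma^\alpha_{vu}F^\beta_u$ the first
term does not contribute by \eqref{eq:split}, so \eqref{eq:model} and
\eqref{eq:moments} give $\|Q_nH^\alpha\|_{L^\infty}\lesssim
\|\Gamma\|_\gamma\|F\|_{C_b}\sum_{\beta>\alpha}2^{-n(\beta-\alpha)}$.

\begin{definition}
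The space $\PP^\gamma=\PP^\gamma(\RR^d;\tT)$ consists of all $F\in C_b$ with
\[
\|F\|_{\PP^\gamma}:=\|F\|_{C_b}
+\sup_\alpha\|F^{\sharp,\alpha}\|_{\Bs^{\gamma-\alpha}}<\infty
\]
that satisfy the \emph{structure condition}
\begin{equation}\label{eq:structure}
\lim_{N\to\infty}(\partial^kS_NR^\alpha_x)(x)=0\qquad
\text{for all }x\in\RR^d,\ \alpha\in A_\gamma,\ |k|_\s<\gamma-\alpha\,.
\end{equation}
\end{definition}

Written out, the expression in \eqref{eq:structure} is
$\int\dd v\,\partial^k\Psi^{<N}_{x-v}(F^\alpha_v-\Gamma^\alpha_{vx}F_x)$, as in
\cite[Definition~3.4]{MP}. The integrability required there is automatic by
\eqref{eq:growth}.

\subsubsection*{Comparing the two remainders}

For any family of functions $(R_x)_{x\in\RR^d}$ we measure the failure of additivity by
\[
\delta R(x,u,v):=R_x(v)-R_x(u)-R_u(v)\,.
\]
For the remainders of $F\in C_b$, the relation $\Gamma_{vx}=\Gamma_{vu}\Gamma_{ux}$
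yields
\begin{equation}\label{eq:chen}
R_x(v)-R_u(v)=\Gamma_{vu}F_u-\Gamma_{vx}F_x=\Gamma_{vu}R_x(u)\,.
\end{equation}
Thus $\delta R^\alpha(x,u,v)=\sum_{\beta>\alpha}\Gamma^\alpha_{vu}R^\beta_x(u)$, which
involves only homogeneities strictly above $\alpha$. Whenever
\[
M_\alpha:=(1+\|\Gamma\|_\gamma)\Big(\|F\|_{C_b}+\sum_{\beta>\alpha}[F]_\beta\Big)
\]
is finite, we therefore obtain from \eqref{eq:model} the almost additivity
\begin{equation}\label{eq:additive}
\|\delta R^\alpha(x,u,v)\|_{\tT_\alpha}
\leq M_\alpha\,(\|u-x\|_\s+\|v-u\|_\s)^{\gamma-\alpha}\,.
\end{equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $F\in C_b$ and $M_\alpha<\infty$. For $k\in\NN^d$, $j\geq-1$ and $x\in\RR^d$,
\[
\big\|\big(\partial^k\varDelta_j(R^\alpha_x-F^{\sharp,\alpha})\big)(x)\big\|_{\tT_\alpha}
\lesssim M_\alpha\,2^{j(|k|_\s-(\gamma-\alpha))}\,.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $g_v:=\Gamma^\alpha_{vx}F_x$, so that
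$R^\alpha_x-F^{\sharp,\alpha}=P(F,\Gamma^\alpha)-g$. By the first equality in
\eqref{eq:chen} we have $H^\alpha(u,v)=R^\alpha_x(u)+g_v+\delta R^\alpha(x,u,v)$. Hence
\eqref{eq:split} gives
\[
Q_nH^\alpha=\varDelta_ng+E_n,\qquad E_n:=Q_n\big(\delta R^\alpha(x,\cdot,\cdot)\big)\,.
\]
For large $N$, Lemma~\ref{lem:spectral} and \eqref{eq:absorb} now show that
\begin{equation}\label{eq:blocks}
\varDelta_j(R^\alpha_x-F^{\sharp,\alpha})
=\varDelta_j\Big(\sum_{1\leq n<N}Q_nH^\alpha-S_Ng\Big)
=\sum_{n\geq1:\,|n-j|\leq L}\varDelta_jE_n-\varDelta_jS_1g\,.
\end{equation}
Since $\|u-x\|_\s+\|v-u\|_\s\leq\|w-x\|_\s+2\|w-u\|_\s+\|w-v\|_\s$, we get from
\eqref{eq:additive} and \eqref{eq:moments}
\[
\|E_n(w)\|_{\tT_\alpha}\lesssim M_\alpha\,(2^{-n}+\|w-x\|_\s)^{\gamma-\alpha}\,.
\]
By Lemma~\ref{lem:scaling}, each of the at most $2L+1$ terms
$(\partial^k\varDelta_jE_n)(x)$ satisfies the claimed bound. The last term in
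\eqref{eq:blocks} vanishes for $j\geq2$. For $j\in\{-1,0,1\}$ the function
$\partial^k\varDelta_jS_1g$ is the convolution of $g$ with a fixed Schwartz function,
so its value at $x$ has norm $\lesssim M_\alpha$ by \eqref{eq:growth}.
\end{proof}

\section{Controlling modelled distributions via first derivatives}
\label{sec:main}

It remains to pass from the blocks of a remainder at its base point to a pointwise
bound. This step does not involve the regularity structure.

\begin{lemma}[First-order criterion]\label{lem:additive}
Let $\theta\in(0,\infty)\setminus\{\s_1,\ldots,\s_d\}$ and $K\geq0$. Let
$R_x\colon\RR^d\to X$, $x\in\RR^d$, be continuous functions of polynomial growth such
that for all $x,u,v\in\RR^d$
\begin{itemize}
\item[(i)] $\|\delta R(x,u,v)\|_X\leq K(\|u-x\|_\s+\|v-u\|_\s)^\theta$,
\item[(ii)] $\|(\partial^k\varDelta_jR_x)(x)\|_X\leq K2^{j(|k|_\s-\theta)}$ for
$j\geq-1$ and $k\in\{0,e_1,\ldots,e_d\}$,
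\item[(iii)] $\lim_{N\to\infty}(\partial_iS_NR_x)(x)=0$ for every $i$ with
$\s_i<\theta$.
\end{itemize}
Then $\|R_x(y)\|_X\lesssim K\|y-x\|_\s^\theta$ whenever $\|y-x\|_\s\leq1$.
\end{lemma}

\begin{proof}
Taking $u=v=x$ in (i) gives $R_x(x)=0$. By dominated convergence,
$(S_NR_x)(x)=\int\dd h\,\Psi^{-1}_hR_x(x-2^{-N\s}h)\to0$. Together with (iii) this
shows that for $j\geq0$ and $k\in\{0,e_1,\ldots,e_d\}$
\[
(\partial^kS_jR_x)(x)=
\begin{cases}
\phantom{-}\sum_{n<j}(\partial^k\varDelta_nR_x)(x)&\text{if }|k|_\s>\theta\,,\\[3pt]
-\sum_{n\geq j}(\partial^k\varDelta_nR_x)(x)&\text{if }|k|_\s<\theta\,.
\end{cases}
\]
The case $|k|_\s=\theta$ is excluded by assumption. By (ii) both sums are dominated by
geometric series, so that at every point $x$
\begin{equation}\label{eq:diagonal}
\|(\partial^kS_jR_x)(x)\|_X\lesssim K2^{j(|k|_\s-\theta)}\,.
\end{equation}

Now fix $x,y$ and $j\geq0$ with $2^{-j-1}<\|y-x\|_\s\leq2^{-j}$, and set $f:=S_jR_x$.
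Let $z$ lie on the segment from $x$ to $y$, so that $\|z-x\|_\s\leq2^{-j}$. We apply
$\partial^kS_j$ to the identity
\[
R_x(\cdot)-R_x(z)=R_z(\cdot)+\delta R(x,z,\cdot)
\]
and evaluate at $z$. Both terms on the right contribute
$\lesssim K2^{j(|k|_\s-\theta)}$: the first by \eqref{eq:diagonal} at the point $z$,
the second by (i) and Lemma~\ref{lem:scaling}. As $S_j$ preserves constants, the
choices $k=0$ and $k=e_i$ give
\[
\|f(z)-R_x(z)\|_X\lesssim K2^{-j\theta},\qquad
\|\partial_if(z)\|_X\lesssim K2^{j(\s_i-\theta)}\,.
\]
We use the first bound at the two endpoints and integrate the second along the segment.
Since $R_x(x)=0$ and $|y_i-x_i|\leq2^{-j\s_i}$,
\begin{align*}
\|R_x(y)\|_X&\leq\|R_x(y)-f(y)\|_X+\|f(x)\|_X+\|f(y)-f(x)\|_X\\
&\lesssim K2^{-j\theta}+\sum_{i=1}^d|y_i-x_i|\,K2^{j(\s_i-\theta)}
\lesssim K\|y-x\|_\s^\theta\,.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
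Let $(A,\tT,G)$ be a regularity structure with a model $(\Pi,\Gamma)$ of scaling $\s$.
Let $\gamma\in\RR\setminus(A+\{\s_1,\ldots,\s_d\})$, which includes every
$\gamma\in\RR\setminus(A+\NN)$, and let $r$ be the number of elements of $A_\gamma$.
Then
\[
\DD^\gamma(\RR^d;\tT)=\PP^\gamma(\RR^d;\tT)\,,
\]
and
\[
\|F\|_{\PP^\gamma}\lesssim(1+\|\Gamma\|_\gamma)\,\|F\|_{\DD^\gamma},\qquad
\|F\|_{\DD^\gamma}\lesssim(1+\|\Gamma\|_\gamma)^r\,\|F\|_{\PP^\gamma}\,.
\]
The same holds if the structure condition \eqref{eq:structure} is restricted to
$k\in\{e_1,\ldots,e_d\}$.
\end{theorem}

\begin{proof}
Let $F\in\DD^\gamma$. Lemma~\ref{lem:scaling} applied to $R^\alpha_x$ gives
\begin{equation}\label{eq:easy}
\|(\partial^k\varDelta_jR^\alpha_x)(x)\|_{\tT_\alpha}
+\|(\partial^kS_jR^\alpha_x)(x)\|_{\tT_\alpha}
\lesssim[F]_\alpha\,2^{j(|k|_\s-(\gamma-\alpha))}\,.
\end{equation}
The bound on the second term implies the full structure condition. The bound on the
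first term and Lemma~\ref{lem:comparison}, both with $k=0$, give
\[
\|F^{\sharp,\alpha}\|_{\Bs^{\gamma-\alpha}}\lesssim[F]_\alpha+M_\alpha
\lesssim(1+\|\Gamma\|_\gamma)\,\|F\|_{\DD^\gamma}\,.
\]

Conversely, let $F\in C_b$ satisfy $\|F\|_{\PP^\gamma}<\infty$ and the structure
condition restricted to $k\in\{e_1,\ldots,e_d\}$. Suppose that $M_\alpha<\infty$ for
some $\alpha$, and put $\theta=\gamma-\alpha\notin\{\s_1,\ldots,\s_d\}$. From
$\varDelta_j=S_{j+2}\varDelta_j$ and Lemma~\ref{lem:scaling} with $a=0$ we get
\[
\|\partial^k\varDelta_jF^{\sharp,\alpha}\|_{L^\infty}
\lesssim2^{j|k|_\s}\|\varDelta_jF^{\sharp,\alpha}\|_{L^\infty}
\leq2^{j(|k|_\s-\theta)}\|F\|_{\PP^\gamma}\,.
\]
Hence $R^\alpha$ satisfies the hypotheses of Lemma~\ref{lem:additive} with some
$K\lesssim\|F\|_{\PP^\gamma}+M_\alpha$: (i) is \eqref{eq:additive}, (ii) follows from
the last display and Lemma~\ref{lem:comparison}, and (iii) is the structure condition.
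That lemma bounds $R^\alpha_x(y)$ for $\|y-x\|_\s\leq1$, and \eqref{eq:growth} bounds
it for $\|y-x\|_\s>1$. Altogether
\begin{equation}\label{eq:step}
[F]_\alpha\lesssim\|F\|_{\PP^\gamma}+M_\alpha
\lesssim(1+\|\Gamma\|_\gamma)\Big(\|F\|_{\PP^\gamma}+\sum_{\beta>\alpha}[F]_\beta\Big)\,.
\end{equation}
Write $A_\gamma=\{\alpha_1>\dots>\alpha_r\}$. For $\alpha=\alpha_1$ the sum over
$\beta$ is empty, so $M_{\alpha_1}<\infty$. By induction on $l$, \eqref{eq:step} shows
that $M_{\alpha_l}<\infty$ and
$[F]_{\alpha_l}\lesssim(1+\|\Gamma\|_\gamma)^l\|F\|_{\PP^\gamma}$ for $l=1,\ldots,r$.
Thus $F\in\DD^\gamma$ with the stated bound.
\end{proof}

\begin{remark}
The theorem covers some exponents in $A+\NN$, for instance $\gamma=2$ when $d=1$,
$\s=1$ and $A=\frac37\NN$. The remaining exclusions cannot be dropped in a statement
about all models. Let $\gamma=\alpha+\s_i$ and $0\neq\tau\in\tT_\alpha$. Take the model
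$\Pi=0$, $\Gamma=\mathrm{Id}$, whose paraproducts vanish by \eqref{eq:split}, and the
Weierstrass function
\[
F_x=\sum_{n\geq1}2^{-n\s_i}\sin(2\pi2^{n\s_i}x_i)\,\tau\,.
\]
For $N\geq0$ the function $S_NF$ is the sum of the first $N$ terms, so
$F^{\sharp,\alpha}=F\in\Bs^{\s_i}$. The structure condition holds for $k=0$ by
continuity. It holds for $0<|k|_\s<\s_i$ because then $k_i=0$, while $F$ depends only
on $x_i$. Hence $F\in\PP^\gamma$. But $(\partial_iS_NR^\alpha_0)(0)=2\pi N\tau$ is
unbounded in $N$, so $F\notin\DD^\gamma$ by \eqref{eq:easy}, which is valid for every
$\gamma$.
\end{remark}

{\footnotesize
\begin{thebibliography}{OSSW18}

\bibitem[BH21a]{BH1}
I.~Bailleul and M.~Hoshino.
Paracontrolled calculus and regularity structures I.
\emph{J. Math. Soc. Japan} 73, 2021. arXiv:1812.07919.

\bibitem[BH21b]{BH2}
I.~Bailleul and M.~Hoshino.
Paracontrolled calculus and regularity structures II.
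\emph{J. \'Ec. polytech. Math.} 8, 2021. arXiv:1912.08438.

\bibitem[BM24]{BailleulMoench}
I.~Bailleul and N.~Moench.
Local expansion properties of paracontrolled systems.
arXiv:2412.12670, 2024.

\bibitem[BCZ23]{BCZ}
L.~Broux, F.~Caravenna and L.~Zambotti.
Hairer's multilevel Schauder estimates without regularity structures.
arXiv:2301.07517, 2023.

\bibitem[BZ21]{BZ}
L.~Broux and L.~Zambotti.
The sewing lemma for $0<\gamma\leq1$.
arXiv:2110.06928, 2021.

\bibitem[BM26]{BrunedMoench}
Y.~Bruned and N.~Moench.
A general paracontrolled ansatz for singular SPDEs.
arXiv:2608.09700, 2026.

\bibitem[CZ20]{CZ}
F.~Caravenna and L.~Zambotti.
Hairer's reconstruction theorem without regularity structures.
arXiv:2005.09287, 2020.

\bibitem[FdLP06]{FdLP}
D.~Feyel and A.~de La Pradelle.
Curvilinear integrals along enriched paths.
\emph{Electron. J. Probab.} 11:860--892, 2006.

\bibitem[Gub04]{Gubinelli}
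M.~Gubinelli.
Controlling rough paths.
\emph{J. Funct. Anal.} 216:86--140, 2004.

\bibitem[GIP15]{GIP}
M.~Gubinelli, P.~Imkeller and N.~Perkowski.
Paracontrolled distributions and singular PDEs.
\emph{Forum Math. Pi} 3:e6, 2015.

\bibitem[Hai14]{Hairer}
M.~Hairer.
A theory of regularity structures.
\emph{Invent. Math.} 198:269--504, 2014.

\bibitem[Jaf91]{Jaffard}
S.~Jaffard.
Pointwise smoothness, two-microlocalization and wavelet coefficients.
\emph{Publ. Mat.} 35:155--168, 1991.

\bibitem[MP18]{MP}
J.~Martin and N.~Perkowski.
A Littlewood-Paley description of modelled distributions.
arXiv:1808.00500, 2018. Statement numbers refer to the version of August 2018.

\bibitem[OSSW18]{OSSW}
F.~Otto, J.~Sauer, S.~Smith and H.~Weber.
Parabolic equations with rough coefficients and singular forcing.
arXiv:1803.07884, 2018.

\bibitem[SS24]{SauerSmith}
J.~Sauer and S.~A.~Smith.
Schauder estimates for germs by scaling.
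arXiv:2412.01486, 2024.

\end{thebibliography}}

\end{document}
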